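\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\ine}{\in_\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{A short computation of the complexity rank of UCT Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaime and Willett showed that a unital UCT Kirchberg algebra has complexity rank one if its $K_1$-group is torsion free, and two otherwise. We give a short proof. The lower bound is a chase in one diagram of ordinary $K$-groups. The two upper bounds come from a single statement about crossed products by $\Z$, applied twice. They use the Kirchberg--Phillips theorem only as a classification of algebras, and not of morphisms.

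We also give a short proof of Jaime and Willett's characterization of weak complexity rank one for simple $C^*$-algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

Willett and Yu \cite{WY} measure the complexity of a $C^*$-algebra by the number of times it has to be split in two before only locally finite-dimensional pieces remain. Their motivation is the Universal Coefficient Theorem (UCT) of \cite{RS}. They prove that the UCT holds for all separable nuclear $C^*$-algebras exactly when one splitting suffices for every unital Kirchberg algebra with zero $K$-theory.

In the following definition, $a\ine S$ means that $\mathrm{dist}(a,S)<\epsilon$.

\begin{definition}\label{dec}
Let $X$ be a finite subset of a unital $C^*$-algebra $A$, and let $\epsilon>0$. An \emph{$(X,\epsilon)$-decomposition} over a class $\mathcal{C}$ of unital $C^*$-algebras consists of a positive contraction $h\in A$ and $C^*$-subalgebras $C,D,E\subseteq A$ belonging to $\mathcal{C}$, such that:
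\begin{enumerate}[(i)]
\item $\|[h,x]\|<\epsilon$, $hx\ine C$ and $(1-h)x\ine D$ for $x\in X$;
\item $h(1-h)x\ine E$ for $x\in X$;
\item $e\ine C$, $e\ine D$ and $he\ine E$ for every contraction $e\in E$.
\end{enumerate}
It is \emph{strict} if $1_A,h\in E\subseteq C\cap D$, in which case (iii) is automatic. We say that $A$ \emph{decomposes} (\emph{strictly}) over $\mathcal{C}$ if (strict) decompositions exist for all $X$ and $\epsilon$.

The algebra $A$ has \emph{complexity rank} zero if it is locally finite-dimensional, and complexity rank at most $n+1$ if it decomposes over the algebras of complexity rank at most $n$. It has \emph{weak complexity rank at most one} if (i) alone can always be arranged with $C$ and $D$ finite-dimensional.
\end{definition}

Two versions of decomposability appear in \cite[Definitions 1.1 and 2.2]{JW}. Each implies the conditions above, and strict decompositions satisfy both. Our upper bounds produce strict decompositions and our lower bound assumes only (i)--(iii), so we do not need the equivalence of these versions. In the weak case, it makes no difference to allow $C$ and $D$ to be locally finite-dimensional, or to require them to contain $1_A$.

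Jaime and Willett \cite{JW} computed the complexity rank of all unital UCT Kirchberg algebras. More recently, An and Liu \cite{AL} showed that complexity rank at most one implies real rank zero, and An, Li, and Liu \cite{ALL} proved the converse for separable unital A$\mathbb{T}$-algebras.

\subsection*{Results}

We give new proofs of the three theorems announced in the introduction of \cite{JW}, where they are Theorems 1.4--1.6. The last is our main goal. No result of \cite{JW}, \cite{AL}, or \cite{ALL} is used.

\begin{theorem}\label{weak}
A simple, separable, unital $C^*$-algebra has weak complexity rank at most one if and only if it has real rank zero and nuclear dimension at most one.
\end{theorem}

As in \cite{JW}, real rank zero comes from theorems of Winter and R\o rdam once $K_0$ is known to be dense in the affine functions on the trace space. We obtain this density by rounding traces in large matrix blocks, in place of an iteration based on Cuntz comparison.

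\begin{theorem}\label{tf}
If a unital $C^*$-algebra has complexity rank at most one, then its $K_1$-group has no torsion.
\end{theorem}

The idea of using a Mayer--Vietoris boundary map is from \cite{JW}. There it is implemented using the approximate boundary classes of \cite{Wil}, after a perturbation argument based on a theorem of Christensen. We pass to a limit algebra in which the decomposition is exact, and ordinary $K$-theory then suffices.

\begin{theorem}\label{main}
Let $B$ be a unital Kirchberg algebra satisfying the UCT. The complexity rank of $B$ is one if $K_1(B)$ is torsion free, and two otherwise.
\end{theorem}

For the upper bounds, we show that a UCT Kirchberg algebra of the form $p(A\rtimes\Z)p$ decomposes over finite direct sums of corners of matrix algebras over $A$. Taking $A$ to be AF gives rank one. Taking $A$ to be a Kirchberg algebra with torsion free $K_1$ then gives rank two. This replaces the separate treatment of rank two in \cite{JW}, which needs a tensor product estimate and inductive limit models built from Cuntz algebras. The existence and uniqueness theorems for morphisms used there are not needed either. The two substantial inputs that remain, both also used in \cite{JW}, are the Kirchberg--Phillips isomorphism theorem and R\o rdam's crossed product models. We use the A$\mathbb{T}$ case of the latter as well as the AF case.

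The construction owes much to earlier work. Cutting a cyclic shift in two places, and combining shifts of lengths $n$ and $n+1$, is Enders' method \cite{End}, which builds on \cite[Section 7]{WZ} and was adapted to complexity rank in \cite{JW}. In \cite{ALL}, the same two cuts are made for circle algebras, and classification is used to recognize an inductive limit with specially chosen connecting maps; we use this device too. Placing two towers inside $\Oi$ is familiar from the Rokhlin property for automorphisms (compare \cite{Nak}).

\subsection*{Outline of the paper}

Section \ref{basic sec} sets up the limit algebra. Theorems \ref{weak}, \ref{tf}, and \ref{main} are proved in Sections \ref{weak sec}, \ref{tf sec}, and \ref{kirch sec} respectively. A reader interested only in Theorem \ref{main} can skip Section \ref{weak sec}. Section \ref{q sec} contains two questions.

\subsection*{Notation and conventions}

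A Kirchberg algebra is a separable, nuclear, simple, purely infinite $C^*$-algebra. Tensor products are spatial, ideals are closed and two-sided, and $e_{ij}$ denotes a matrix unit. We abbreviate `contractive completely positive' to `ccp'.

\section{Basic properties and the limit algebra}\label{basic sec}

We begin with three immediate consequences of Definition \ref{dec}.

\begin{remark}\label{perm}
An injective unital $*$-homomorphism carries strict decompositions to strict decompositions. A direct sum of strict decompositions in $A_1$ and $A_2$ is a strict decomposition in $A_1\oplus A_2$. Finally, if $y\in_\delta X$ for all $y\in Y$, then an $(X,\epsilon)$-decomposition is a $(Y,\epsilon+2\delta)$-decomposition.
\end{remark}

Fix a unital $C^*$-algebra $A$. Let $\Lambda$ be the set of pairs $\lambda=(X_\lambda,\epsilon_\lambda)$ with $X_\lambda\subseteq A$ finite and $0<\epsilon_\lambda\leq 1$, directed by enlarging $X_\lambda$ and decreasing $\epsilon_\lambda$. Let $A_\infty$ be the $C^*$-algebra of bounded nets $(a_\lambda)$ in $A$ modulo those that tend to zero. It contains $A$ as the constant nets.

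For a net $(B_\lambda)$ of $C^*$-subalgebras of $A$, let $B_\infty$ be the image of $\prod B_\lambda$ in $A_\infty$. It consists of the classes of those nets with $\mathrm{dist}(a_\lambda,B_\lambda)\to0$. If the $B_\lambda$ are unital, then functional calculus lifts self-adjoint elements, positive contractions, projections, and unitaries in $M_n(B_\infty)$ to bounded nets of the same kind in $M_n(B_\lambda)$.

Suppose that $h_\lambda,C_\lambda,D_\lambda$ satisfy condition (i) of Definition \ref{dec} for $(X_\lambda,\epsilon_\lambda)$, and let $h\in A_\infty$ be the class of $(h_\lambda)$. Then
\begin{equation}\label{ex1}
h\in A_\infty\cap A',\qquad hA\subseteq C_\infty,\qquad (1-h)A\subseteq D_\infty.
\end{equation}
If we also have algebras $E_\lambda$ satisfying (ii) and (iii), then
\begin{equation}\label{ex2}
h(1-h)A\subseteq E_\infty\subseteq C_\infty\cap D_\infty,\qquad hE_\infty\subseteq E_\infty.
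\end{equation}

\begin{lemma}\label{klim}
\begin{enumerate}[(i)]
\item The map $K_1(A)\to K_1(A_\infty)$ is injective.
\item If each $B_\lambda$ is unital and locally finite-dimensional, then $K_1(B_\infty)=0$ and $K_0(B_\infty)$ is torsion free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a unitary $u\in M_n(A)$ is trivial in $K_1(A_\infty)$. After enlarging $n$, we have $u=e^{ia_1}\cdots e^{ia_r}$ with $a_j\in M_n(A_\infty)$ self-adjoint. Lift the $a_j$ and evaluate at a large $\lambda$. This puts $u$ within distance one of a product of unitary exponentials in $M_n(A)$, so $[u]=0$ in $K_1(A)$.

(ii) Any finitely many elements of $B_\infty$ lie in $F_\infty$ for some finite-dimensional subalgebras $F_\lambda\subseteq B_\lambda$ containing the unit of $B_\lambda$. A $K$-theory class, or a relation between classes, involves only finitely many elements. So we may assume that each $B_\lambda$ is finite-dimensional.

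A unitary over $B_\infty$ then lifts to $(e^{ia_\lambda})$ with $a_\lambda$ self-adjoint and $\|a_\lambda\|\leq\pi$. It is thus an exponential, and $K_1(B_\infty)=0$.

Now suppose that $k([p]-[q])=0$ with $k\geq1$, so that $p^{\oplus k}\oplus1_r\sim q^{\oplus k}\oplus1_r$ for some $r$. Lift $p$ and $q$ to nets of projections. For large $\lambda$ we have $p_\lambda^{\oplus k}\oplus1_r\sim q_\lambda^{\oplus k}\oplus1_r$ over $B_\lambda$. Comparing ranks in each simple summand gives $p_\lambda\sim q_\lambda$. The implementing partial isometries form a bounded net, so $p\sim q$.
\end{proof}

\section{The weak complexity rank}\label{weak sec}

This section proves the following statement, which contains Theorem \ref{weak}.

\begin{theorem}\label{weak2}
Let $A$ be a unital $C^*$-algebra.
\begin{enumerate}[(i)]
\item If $A$ has real rank zero and nuclear dimension at most one, then it has weak complexity rank at most one.
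\item If $A$ has weak complexity rank at most one, then it has nuclear dimension at most one.
\item If $A$ is simple, separable, and of weak complexity rank at most one, then it has real rank zero.
\end{enumerate}
\end{theorem}

Recall from \cite{WZ} that $A$ has nuclear dimension at most one if for each $\lambda\in\Lambda$ there are finite-dimensional algebras $F^0_\lambda,F^1_\lambda$, ccp maps $\psi^i_\lambda:A\to F^i_\lambda$, and ccp order zero maps $\phi^i_\lambda:F^i_\lambda\to A$ such that $\phi^0_\lambda\psi^0_\lambda+\phi^1_\lambda\psi^1_\lambda$ is within $\epsilon_\lambda$ of the identity on $X_\lambda$.

\subsection{Comparison with nuclear dimension}

The next lemma is well known; compare \cite[Lemma 2.4]{Win05} and \cite[Section 3.1]{JW}.

\begin{lemma}\label{oz}
Let $\phi:F\to A$ be ccp and order zero, with $F$ finite-dimensional and $A$ of real rank zero. For each $\epsilon>0$ there is a finite-dimensional $C^*$-subalgebra $C\subseteq A$ with $\phi(x)\ine C$ for all contractions $x\in F$.
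\end{lemma}

\begin{proof}
By the structure theorem of \cite{WZ09}, $\phi=\phi(1)\sigma(\cdot)$ for a $*$-homomorphism $\sigma:F\to A^{**}$ whose range commutes with $\phi(1)$. Write $F=\bigoplus_l M_{n_l}$, and put $b_l:=\phi(e^l_{11})$ and $H_l:=\overline{b_lAb_l}$. The formula
$$
\pi(e^l_{ij}\otimes c):=\sigma(e^l_{i1})\,c\,\sigma(e^l_{1j})
$$
defines a $*$-homomorphism on $\bigoplus_l M_{n_l}\otimes H_l$. It takes values in $A$, as it sends $e^l_{ij}\otimes b_lab_l$ to $\phi(e^l_{i1})a\phi(e^l_{1j})$. Moreover, $\phi(x)=\pi(\bigoplus_l x_l\otimes b_l)$. Real rank zero passes to hereditary subalgebras \cite{BP}, so there are self-adjoint $c_l\in H_l$ of finite spectrum with $\|b_l-c_l\|<\epsilon$. Take $C:=\pi(\bigoplus_l M_{n_l}\otimes C^*(c_l))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak2}, parts (i) and (ii)]
(i) The nets $(\phi^i_\lambda\psi^i_\lambda)$ induce ccp maps $\theta_0,\theta_1:A\to A_\infty$ whose sum is the inclusion. Lemma \ref{oz} gives finite-dimensional $C_\lambda$ and $D_\lambda$ with $\theta_0(A)\subseteq C_\infty$ and $\theta_1(A)\subseteq D_\infty$.

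Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arv} says that if $\pi$ is a unital representation and both $\theta$ and $\pi-\theta$ are completely positive, then $\theta=T\pi(\cdot)$ for some $T$ commuting with the range of $\pi$. Apply this in a faithful unital representation of $A_\infty$. It shows that $h:=\theta_0(1)$ commutes with $A$, that $\theta_0(a)=ha$, and hence that $\theta_1(a)=(1-h)a$. (This choice of $h$ is from \cite[Appendix A]{Wil}, where the result is credited to Winter.) Thus \eqref{ex1} holds. Given $X$ and $\epsilon$, the triple $\phi^0_\lambda\psi^0_\lambda(1),C_\lambda,D_\lambda$ therefore has the required properties for large $\lambda$.

(ii) Choose $h_\lambda$ and finite-dimensional $C_\lambda,D_\lambda$ as in \eqref{ex1}. Arveson's extension theorem gives ccp retractions $\Phi_\lambda:A\to C_\lambda$ and $\Psi_\lambda:A\to D_\lambda$. By \eqref{ex1},
$$
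\Phi_\lambda\big(h_\lambda^{1/2}ah_\lambda^{1/2}\big)+\Psi_\lambda\big((1-h_\lambda)^{1/2}a(1-h_\lambda)^{1/2}\big)\to a
$$
for all $a\in A$. The inclusions of $C_\lambda$ and $D_\lambda$ have order zero, so these are the required approximations.
\end{proof}

\subsection{Real rank zero}

Let $T(A)$ be the tracial state space, and let $\Aff(T(A))$ be the space of continuous affine real-valued functions on it, with the supremum norm. For self-adjoint $a\in A$, write $\widehat a(\tau):=\tau(a)$. The first step below is similar to the use of large matrix blocks in \cite[Section 3]{WZ}.

\begin{lemma}\label{dense}
Let $A$ be simple, unital, infinite-dimensional, and of weak complexity rank at most one, with $T(A)\neq\varnothing$. Then $K_0(A)$ has dense image in $\Aff(T(A))$.
\end{lemma}

\begin{proof}
Choose $h$ and finite-dimensional $C_\lambda,D_\lambda$ as in \eqref{ex1}, and fix $N\geq1$. Write $C_\lambda=C'_\lambda\oplus C''_\lambda$, where $C'_\lambda$ is the sum of the matrix blocks of size at most $N$. Each $C'_\lambda$ embeds in $M_{N!}$ over a commutative $C^*$-algebra, hence so does $C'_\infty$. In particular, the finite-dimensional representations of $C'_\infty$ separate points. On the other hand, $C_0(0,1]\otimes A$ has no non-zero finite-dimensional representation. So the $*$-homomorphism
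$$
C_0(0,1]\otimes A\to C_\infty=C'_\infty\oplus C''_\infty,\qquad f\otimes a\mapsto f(h)a
$$
has zero first component. That is, $hA\subseteq C''_\infty$.

Let $a\in A$ be a positive contraction, and lift $ha$ to positive contractions $c_\lambda\in C''_\lambda$. In each block of $C''_\lambda$, choose a projection whose normalized trace is within $1/N$ of that of $c_\lambda$. The sum $p_\lambda$ of these projections satisfies $\|\widehat{c_\lambda}-\widehat{p_\lambda}\|\leq1/N$. The same argument gives a lift $(d_\lambda)$ of $(1-h)a$ and projections $q_\lambda$ with $\|\widehat{d_\lambda}-\widehat{q_\lambda}\|\leq1/N$. As $c_\lambda+d_\lambda\to a$ and $N$ was arbitrary, $\widehat a$ lies in the closure of the image of $K_0(A)$.

This closure is a group, and every self-adjoint element is an integer combination of positive contractions. So it contains $\widehat a$ for all self-adjoint $a$. These functions are dense in $\Aff(T(A))$ by the Hahn--Banach theorem.
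\end{proof}

\begin{proof}[Proof of Theorem \ref{weak2}, part (iii)]
We may assume that $A$ is infinite-dimensional. A simple, separable, unital, infinite-dimensional $C^*$-algebra of finite nuclear dimension absorbs the Jiang--Su algebra $\mathcal{Z}$ \cite{Win12}. So by part (ii), $A$ is nuclear and $\mathcal{Z}$-stable.

If $T(A)$ is empty, then $A$ is purely infinite \cite[Corollary 5.1]{Ror04}, and so has real rank zero \cite{Zha}. Otherwise $A$ is finite. By \cite[Theorem 7.2]{Ror04}, a simple, unital, exact, finite, $\mathcal{Z}$-stable algebra has real rank zero if $K_0$ has dense image in $\Aff(T(A))$. Lemma \ref{dense} completes the proof.
\end{proof}

\section{The obstruction in $K_1$}\label{tf sec}

In this section we prove Theorem \ref{tf}. For $C^*$-subalgebras $C$ and $D$ of a $C^*$-algebra $Q$, put
$$
P(C,D;Q):=\{f\in C([0,1],Q)\mid f(0)\in C,\ f(1)\in D\}.
$$
Evaluation at the endpoints maps this algebra onto $C\oplus D$, with kernel the suspension of $Q$. We thus have a natural exact sequence
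\begin{equation}\label{cyl}
K_1(C)\oplus K_1(D)\longrightarrow K_1(Q)\longrightarrow K_0(P(C,D;Q)).
\end{equation}
The point is that $C$ and $D$ need not be ideals. When they are, we have the following lemma, which is the usual route to the Mayer--Vietoris sequence (see for example \cite[Section 3.1]{Sie}).

\begin{lemma}\label{mv}
If $I$ and $J$ are ideals with $I+J=B$, then the inclusion of $I\cap J$ in $P(I,J;B)$ as constant functions is an isomorphism on $K$-theory.
\end{lemma}

\begin{proof}
The inclusion of $I\cap J$ in the ideal $C([0,1],I\cap J)$ of $P(I,J;B)$ is a homotopy equivalence. Let $I'$ and $J'$ be the images of $I$ and $J$ in $B/(I\cap J)$, so that $B/(I\cap J)=I'\oplus J'$. The quotient of $P(I,J;B)$ by this ideal is then $C_0([0,1),I')\oplus C_0((0,1],J')$, which is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tf}]
Let $A$ have complexity rank at most one. Choose unital, locally finite-dimensional $C_\lambda,D_\lambda,E_\lambda$ and $h\in A_\infty$ satisfying \eqref{ex1} and \eqref{ex2}. The element $h$ is central in $B:=C^*(A,h)$, so $I:=\overline{hB}$ and $J:=\overline{(1-h)B}$ are ideals in $B$. They satisfy $I+J=B$ and $I\cap J=\overline{IJ}=\overline{h(1-h)B}$.

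The ideals $I$, $J$, and $I\cap J$ are the closed spans of the elements
$$
h^k\cdot ha,\qquad (1-h)^k\cdot(1-h)a,\qquad h^k\cdot h(1-h)a\qquad(k\geq0,\ a\in A),
$$
respectively. Since $h\in C_\infty$, $1-h\in D_\infty$, and $hE_\infty\subseteq E_\infty$, it follows that $I\subseteq C_\infty$, $J\subseteq D_\infty$, and $I\cap J\subseteq E_\infty$. Inclusions therefore induce a commutative diagram
$$
\xymatrix{
K_1(B)\ar[r]\ar[d] & K_0(P(I,J;B))\ar[d] & K_0(I\cap J)\ar[l]_-{\cong}\ar[d]\\
K_1(A_\infty)\ar[r]^-{\iota} & K_0(P(C_\infty,D_\infty;A_\infty)) & K_0(E_\infty),\ar[l]
}
$$
where the isomorphism is from Lemma \ref{mv}. The map $\iota$ is injective by \eqref{cyl} and Lemma \ref{klim}(ii).

Consider the composite $K_1(A)\to K_1(A_\infty)\xrightarrow{\iota}K_0(P(C_\infty,D_\infty;A_\infty))$. It is injective by Lemma \ref{klim}(i). As $A\subseteq B$, the diagram shows that it factors through $K_0(E_\infty)$, which is torsion free by Lemma \ref{klim}(ii). Hence $K_1(A)$ is torsion free.
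\end{proof}

\section{The rank of a Kirchberg algebra}\label{kirch sec}

For a $C^*$-algebra $A$, let $\mathcal{C}(A)$ be the class of algebras isomorphic to a finite direct sum of corners $qM_n(A)q$, with $n\geq1$ and $q\in M_n(A)$ a non-zero projection. Both upper bounds in Theorem \ref{main} will follow from the next result.

\begin{theorem}\label{cp}
Let $\alpha$ be an automorphism of a $C^*$-algebra $A$, and let $p\in A$ be a non-zero projection. If $B:=p(A\rtimes_\alpha\Z)p$ is a UCT Kirchberg algebra, then $B$ decomposes strictly over $\mathcal{C}(A)$.
\end{theorem}

Here are the two theorems we will quote.

\begin{theorem}[Kirchberg, Phillips {\cite[Theorem 4.2.4]{Phi}}]\label{kp}
Two unital UCT Kirchberg algebras with isomorphic invariants $(K_0,[1],K_1)$ are isomorphic.
\end{theorem}

\begin{theorem}[R\o rdam {\cite[Theorem 3.6]{Ror95}}]\label{models}
Let $G_0$ and $G_1$ be countable abelian groups and let $g\in G_0$. There are a simple A$\mathbb{T}$-algebra $A$, an automorphism $\alpha$ of $A$, and a projection $p\in A$ such that $p(A\rtimes_\alpha\Z)p$ is a UCT Kirchberg algebra with invariant $(G_0,g,G_1)$. If $G_1$ is torsion free, then $A$ can be taken to be AF.
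\end{theorem}

R\o rdam states this using the crossed product of a simple unital algebra by a corner endomorphism. The form above is obtained by taking the inductive limit along that endomorphism; see \cite[Section 4.3]{Ror02}.

We also use standard permanence properties (see \cite[Chapter 4]{Ror02} and \cite{RS}). The class of UCT Kirchberg algebras is closed under matrix algebras, non-zero corners, and inductive limits of sequences with injective connecting maps. If $A$ is simple, separable, nuclear, and satisfies the UCT, then $\Oi\otimes A$ is a UCT Kirchberg algebra, and $a\mapsto1\otimes a$ is an isomorphism on $K$-theory. In particular, Theorem \ref{kp} gives $\Oi\otimes B\cong B$ for every unital UCT Kirchberg algebra $B$.

\subsection{Cutting a cyclic shift (after Enders)}

Let $B=p(A\rtimes_\alpha\Z)p$, and let $u$ be the unitary multiplier implementing $\alpha$. The closed subspaces $B_k:=pAu^kp$ span a dense subspace of $B$, and satisfy $B_kB_l\subseteq B_{k+l}$ and $B_k^*=B_{-k}$.

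Let $w$ be a unitary in a unital $C^*$-algebra $W$. The covariant pair $a\mapsto1\otimes a$, $u\mapsto w\otimes u$ gives a $*$-homomorphism on $A\rtimes_\alpha\Z$. It restricts to a unital $*$-homomorphism
$$
\theta_w:B\to W\otimes B,\qquad \theta_w(b)=w^k\otimes b\quad\text{for }b\in B_k.
$$
Index the matrix units of $M_n$ by $\Z/n$, and let $s_n:=\sum_ie_{i,i-1}$ be the cyclic shift. Up to unitary conjugation and reindexing, $\theta_{s_n}$ is the restriction of the map $\iota_n$ of \cite{End}.

\begin{lemma}\label{cut}
Let $X\subseteq B$ be finite and let $\epsilon>0$. For all large $n$, there is a strict $(\theta_{s_n}(X),\epsilon)$-decomposition over $\mathcal{C}(A)$ in $M_n\otimes B$.
\end{lemma}

\begin{proof}
For a non-empty interval $I$ of at most $n$ integers, put
$$
B(I):=\mathrm{span}\{e_{ij}\otimes b\mid i,j\in I,\ b\in B_{i-j}\}\subseteq M_n\otimes B.
$$
The subscripts of $e_{ij}$ are read modulo $n$, but that of $B_{i-j}$ is not. Note that $B(I+n)=B(I)$. We have $u^{-i}B_{i-j}u^j=\alpha^{-i}(p)A\alpha^{-j}(p)$. So conjugation by $\mathrm{diag}(u^{-i})_{i\in I}$ shows that $B(I)$ is a $C^*$-algebra isomorphic to $qM_{|I|}(A)q$, where $q=\mathrm{diag}(\alpha^{-i}(p))_{i\in I}$.

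Let $m:=\lfloor n/2\rfloor$, and define
$$
C:=B([0,n)),\qquad D:=B([m,m+n)),\qquad E:=B([0,m))\oplus B([m,n)).
$$
These algebras are in $\mathcal{C}(A)$. We have $E\subseteq C\cap D$, since $B([0,m))=B([n,n+m))$. Let $f:\R/\Z\to[0,1]$ be $0$ on $[-\frac18,\frac18]$, $1$ on $[\frac38,\frac58]$, and linear in between, and put
$$
h:=\sum_{i\in\Z/n}f(i/n)\,e_{ii}\otimes1.
$$
Then $1,h\in E$.

Let $b\in B_k$, so that $\theta_{s_n}(b)=\sum_ie_{i,i-k}\otimes b$. As $f$ is $4$-Lipschitz,
$$
\|[h,\theta_{s_n}(b)]\|\leq4|k|\,\|b\|/n.
$$
Assume that $n\geq8(|k|+1)$, and consider a class $i\in\Z/n$.
\begin{itemize}
\item If $f(i/n)\neq0$, represent $i$ in $(\frac n8,\frac{7n}8)$. Then $i$ and $i-k$ lie in $[0,n)$.
\item If $f(i/n)\neq1$, represent $i$ in $(\frac{5n}8,\frac{11n}8)$. Then $i$ and $i-k$ lie in $[m,m+n)$.
\item If $f(i/n)\notin\{0,1\}$, represent $i$ in $(\frac n8,\frac{3n}8)$ or $(\frac{5n}8,\frac{7n}8)$. Then $i$ and $i-k$ both lie in $[0,m)$ or both lie in $[m,n)$.
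\end{itemize}
These three cases give, in order,
$$
h\theta_{s_n}(b)\in C,\qquad(1-h)\theta_{s_n}(b)\in D,\qquad h(1-h)\theta_{s_n}(b)\in E.
$$
This proves the lemma when $X$ lies in the span of the $B_k$. The general case follows by density and Remark \ref{perm}.
\end{proof}

\subsection{An inductive limit}

We now place the shifts inside $\Oi$, where they can be deformed to the unit.

\begin{proposition}\label{endo}
Let $B$ be as in Theorem \ref{cp}, let $X\subseteq B$ be finite, and let $\epsilon>0$. There is a unital endomorphism $\rho$ of $B$ that is an isomorphism on $K$-theory, and such that $B$ contains a strict $(\rho(X),\epsilon)$-decomposition over $\mathcal{C}(A)$.
\end{proposition}

\begin{proof}
Choose $n$ so that Lemma \ref{cut} holds for both $n$ and $n+1$. We first find a unital embedding $\gamma:M_n\oplus M_{n+1}\to\Oi$. Let $t_1,t_2,\ldots$ be the generating isometries of $\Oi$, and put $e:=1-t_1t_1^*-t_2t_2^*$, so that $[e]=-[1]$. The elements
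$$
t_iet_j^*\quad(1\leq i,j\leq n)\qquad\text{and}\qquad t_it_j^*\quad(n<i,j\leq2n+1)
$$
are matrix units for a copy of $M_n\oplus M_{n+1}$. Its unit $r$ has class $-n[1]+(n+1)[1]=[1]$. Non-zero projections in a simple purely infinite algebra are equivalent if they have the same $K_0$-class \cite{Cun}. Hence $r\Oi r\cong\Oi$, which gives $\gamma$.

Put $w:=\gamma(s_n\oplus s_{n+1})$. Then
$$
\theta_w=(\gamma\otimes\id)\circ(\theta_{s_n}\oplus\theta_{s_{n+1}}):B\to\Oi\otimes B.
$$
By Lemma \ref{cut} and Remark \ref{perm}, there is a strict $(\theta_w(X),\epsilon)$-decomposition over $\mathcal{C}(A)$ in $\Oi\otimes B$.

As $w$ has finite spectrum, there is a continuous path of unitaries $(w_t)$ from $w$ to $1$. The path $t\mapsto\theta_{w_t}(b)$ is continuous for $b\in B_k$, hence for all $b\in B$. Thus $\theta_w$ is homotopic to $b\mapsto1\otimes b$, and so is an isomorphism on $K$-theory. Let $\rho$ be $\theta_w$ followed by any isomorphism $\Oi\otimes B\to B$.
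\end{proof}

\begin{proof}[Proof of Theorem \ref{cp}]
Fix a dense sequence $(b_i)$ in $B$. We construct a system
$$
B\xrightarrow{\ \rho_1\ }B\xrightarrow{\ \rho_2\ }B\xrightarrow{\ \rho_3\ }\cdots
$$
recursively. Given $\rho_1,\ldots,\rho_{k-1}$, take the elements $b_1,\ldots,b_k$ from each of the first $k$ copies of $B$, and let $X_k$ be the set of their images in the $k$th copy. Let $\rho_k$ be given by Proposition \ref{endo} for $X_k$ and $1/k$. It is injective, as $B$ is simple.

Let $L$ be the inductive limit. The images $Y_k$ of the sets $X_k$ in $L$ increase and have dense union, and $L$ contains a strict $(Y_k,1/k)$-decomposition over $\mathcal{C}(A)$ for each $k$. By Remark \ref{perm}, $L$ decomposes strictly over $\mathcal{C}(A)$.

On the other hand, $L$ is a unital UCT Kirchberg algebra. By continuity of $K$-theory, the unital map from the first copy of $B$ to $L$ is an isomorphism on $K$-theory. Hence $L\cong B$ by Theorem \ref{kp}.
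\end{proof}

\subsection{The two upper bounds}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{kp} and \ref{models}, we may write $B=p(A\rtimes_\alpha\Z)p$, where $A$ is a simple A$\mathbb{T}$-algebra that is AF if $K_1(B)$ is torsion free.

Suppose first that $K_1(B)$ is torsion free. Then $\mathcal{C}(A)$ consists of unital AF algebras, so $B$ has complexity rank at most one by Theorem \ref{cp}.

In general, put $A':=\Oi\otimes A$ and $p':=1\otimes p$, so that
$$
B\cong\Oi\otimes B\cong p'(A'\rtimes_{\id\otimes\alpha}\Z)p'.
$$
By Theorem \ref{cp}, $B$ decomposes strictly over $\mathcal{C}(A')$. Now $A'$ is a UCT Kirchberg algebra. The group $K_1(A')\cong K_1(A)$ is an inductive limit of free abelian groups, so it is torsion free. Every non-zero corner $qM_n(A')q$ is full, and is therefore a unital UCT Kirchberg algebra with the same $K_1$-group. By the first case and Remark \ref{perm}, every algebra in $\mathcal{C}(A')$ has complexity rank at most one. Hence $B$ has complexity rank at most two.

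Finally, $B$ contains a non-unitary isometry, so it is not locally finite-dimensional and its complexity rank is at least one. If $K_1(B)$ has torsion, then its complexity rank is at least two by Theorem \ref{tf}.
\end{proof}

\section{Questions}\label{q sec}

We close with two points that these arguments do not address. The first is the part of \cite[Question 6.5]{JW} that is not covered by \cite{AL}.

\begin{question}
Can simplicity be dropped from Theorem \ref{weak2}(iii)?
\end{question}

By Theorems \ref{main} and \ref{models}, every pair of countable abelian groups is the $K$-theory of an algebra of complexity rank at most two. So the $K$-groups alone give no further lower bounds for separable algebras.

\begin{question}
Is there a computable invariant that can show that a separable nuclear $C^*$-algebra of finite complexity rank has rank at least three?
\end{question}

\end{document}
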